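# The critical dimension of the Bernstein–von Mises theorem on the boundary

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Posterior distributions under positivity constraints

Intensities, mixture weights and variance components are non-negative, and in many applications most of them are zero. In emission tomography, for instance, a large part of the image may contain no tracer (Green, 1990). The posterior distribution then concentrates on a face of the orthant, and the usual Bernstein–von Mises theorem does not apply.

Bochkina and Green (2014) found the limit that replaces it. The parameter splits into two blocks. In the *regular* block the limiting score is zero, and the posterior is asymptotically Gaussian, possibly truncated, on the scale $n^{-1/2}$. In the *non-regular* block the score points out of the parameter space. These coordinates become independent Gamma variables on the scale $n^{-1}$, and they are independent of the regular block.

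This limit is taken with the dimension fixed, whereas an image can have a very large number of empty pixels. We ask how many non-regular coordinates the theorem can accommodate, and what the posterior looks like when there are more.

### 1.2 Approximation of the posterior in growing dimension

For an interior mode the question has been answered. With $d$ parameters, earlier general results required $d^3=o(n)$ (Spokoiny, 2013). The condition $d^2=o(n)$ is now known to suffice under suitable derivative bounds, and it cannot be weakened in general (Katsevich, 2023a,b; Kasprzak et al., 2025).

Much less is known on the boundary. Bochkina and Green (2014) also give a non-asymptotic form of their theorem, but not a critical dimension. Brunel (2026) removes smoothness assumptions for log-concave posteriors and allows general convex constraints, again in fixed dimension. Katsevich (2025) obtains a Laplace-type approximation under $d^2\ll n$ for a smooth boundary, which corresponds to one non-regular coordinate.

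The closest work is that of Wang et al. (2026), who consider $d$ regular and $m$ non-regular coordinates. For $n\gtrsim dm$ they show that the posterior is locally a bounded perturbation of a product measure, and deduce a Poincaré inequality. They do not obtain an approximation with vanishing error. They note that earlier quantitative results are confined to $m=1$, and they regard $d+m\ll n\ll(d+m)^2$ as a regime with no simple approximation.

### 1.3 Main results of the paper

**Summary.** We determine the critical dimension of the Gaussian–Gamma approximation. If the prior behaves like $v_j^{\alpha_j-1}$ in the $j$th non-regular coordinate, then the size of that block is measured by
$$A=\alpha_1+\dots+\alpha_m .$$
For a flat prior $A=m$. Our bounds depend on $m$ only through $A$.

**Main result.** Up to the posterior mass outside a fixed neighbourhood of the mode, we prove the following bounds in total variation.

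| Approximation | Error | Range of validity |
|---|---|---|
| Gaussian $\otimes$ Gamma, expanded at the mode | $(d+A)/\sqrt n$ | $d^2+A^2=o(n)$ |
| Gaussian $\otimes$ Gamma, recentred | $(d+\sqrt A)/\sqrt n$ | $d^2+A=o(n)$ |
| Strongly log-concave $\otimes$ Gamma | $\sqrt{A/n}$ | $A=o(n)$, any $d$ |

A single example shows that all three orders are attained. Thus the limit of Bochkina and Green can break down at $A\asymp\sqrt n$, but its shape survives throughout $A=o(n)$ once the parameters are corrected. For $A\asymp n$ the two blocks need no longer be asymptotically independent.

**Poisson inverse problem.** We verify the assumptions for emission tomography, where the number of pixels may exceed the number of detectors. Consider a fixed source, a flat prior and $m$ empty pixels, each seen both by detectors that see the source and by detectors that do not. The classical limit then holds if and only if $m=o(\sqrt n)$, while the recentred one holds whenever $m=o(n)$.

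**Method.** We bound the Hellinger distance by a relative Fisher information. Functional inequalities were used in this way for interior modes by Kasprzak et al. (2025), and for mean-field approximation of strongly log-concave measures by Lacker et al. (2022). Here the reference measure has Gamma factors with arbitrarily small shapes, so it need not be log-concave. Moreover, the non-regular block does not concentrate about its mean in the $\ell_1$ norm, so a Taylor expansion around the mean is too crude. We use instead a weighted inequality for Gamma products (Lemma 3), which bounds the Fisher information by a small multiple of itself plus the required error.

Section 2 describes the model and Section 3 states the general results. Section 4 treats the Poisson inverse problem, and Section 5 discusses limitations. The proofs are in the appendix.

## 2 Model formulation

The parameter is $x=(u,v)\in\mathbb R^d\times[0,\infty)^m$, with $d,m\ge1$. For $n\ge1$ we consider a proper posterior distribution
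$$\pi(du,dv)\propto e^{-nf(u,v)}\,w(u)\prod_{j=1}^m v_j^{\alpha_j-1}\,du\,dv,\qquad \alpha_j>0. \tag{1}$$
The function $nf$ is the negative log-likelihood, together with any smooth part of the negative log-prior. The function $w$ is log-concave and upper semicontinuous. It carries convex constraints on the regular block, such as those for boundary coordinates with zero score. The data are held fixed until Section 4.

We write $|u|$ for the Euclidean norm, $|v|_1=\sum_j|v_j|$, $\|x\|=|u|+|v|_1$ and $\partial_j=\partial/\partial v_j$. The total variation distance is $\mathrm{TV}(P,Q)=\sup_E|P(E)-Q(E)|$. For $b\in(0,\infty)^m$, define a product of Gamma laws (shape, rate) and its mean by
$$G_b=\bigotimes_{j=1}^m\mathrm{Gamma}(\alpha_j,nb_j),\qquad v^b=\Big(\frac{\alpha_j}{nb_j}\Big)_{j\le m}.$$

## 3 Rates of approximation in total variation

### 3.1 Assumptions on the likelihood and the prior

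Fix $L\ge1$ and a compact convex set $U\supseteq\{|u|\le1/L\}$ with $\int_Uw>0$. Put
$$B=U\times\{v\ge0:|v|_1\le1/L\},\qquad \delta=\pi(B^c).$$
Constants $c,C>0$ depend only on $L$ and may change from line to line.

**Smoothness.** The function $f$ is $C^3$ on $B$. At every point of $B$, for all $j$ and all vectors $x_1,x_2,x_3\in\mathbb R^{d+m}$,
$$\begin{gathered}\nabla_u^2f\succeq L^{-1}I,\qquad L^{-1}\le\partial_jf\le L,\\ |D^2f[x_1,x_2]|\le L\|x_1\|\|x_2\|,\qquad |D^3f[x_1,x_2,x_3]|\le L\|x_1\|\|x_2\|\|x_3\|.\end{gathered}\tag{2}$$

The lower bound on $\partial_jf$ is what makes $v$ non-regular. Since $v$ carries the $\ell_1$ norm, the derivative bounds are only entrywise in $v$, and they follow from Euclidean operator norm bounds. The full Hessian may be singular or indefinite.

**Position of the mode.**
$$u=0\ \text{ maximises }\ w(u)e^{-nf(u,0)}\ \text{ over }U. \tag{3}$$

For convex $f$ the remainder $\delta$ is negligible.

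**Lemma 1.** *If (2) and (3) hold and $f$ is convex on $\mathbb R^d\times[0,\infty)^m$, then $\delta\le2^{d+A}e^{-n/(4L^3)}$.*

### 3.2 Rates of approximation

For $|v|_1\le1/L$ let
$$\nu_v(du)\propto e^{-nf(u,v)}w(u)1_U(u)\,du .$$
This probability measure is strongly log-concave. Our first result separates the two blocks.

**Theorem 1.** *Assume (2) and $A\le n/(2L^2)$. For $b\in[1/L,L]^m$ put*
$$e_j(b)=\int\partial_jf(u,v^b)\,\nu_{v^b}(du)-b_j .$$
*Then*
$$\mathrm{TV}(\pi,\nu_{v^b}\otimes G_b)\le\delta+C\Big\{\frac An+\sum_j\alpha_je_j(b)^2\Big\}^{1/2}.$$
*There is a $b$ for which all $e_j(b)$ vanish. For this $b$ the bound is $\delta+C\sqrt{A/n}$.*

The dimension $d$ enters only through $\delta$. The theorem therefore applies when the regular block is far from Gaussian.

We now approximate the regular block as well. Let $H_0=\nabla_u^2f(0)$ and $b^0_j=\partial_jf(0)$. The Laplace form of the Bochkina–Green limit is
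$$Q_0=\gamma_0\otimes G_{b^0},\qquad \gamma_0(du)\propto w(u)\exp\{-n[\nabla_uf(0)\cdot u+\tfrac12u^TH_0u]\}\,du .$$
For $w\equiv1$, condition (3) gives $\gamma_0=N(0,(nH_0)^{-1})$.

**Theorem 2.** *Assume (2) and (3).*

*(a) We have*
$$\mathrm{TV}(\pi,Q_0)\le\delta+C\,\frac{d+A}{\sqrt n}.$$

*(b) Let $w\equiv1$ and $A\le cn$. The equations*
$$\nabla_uf(\bar x)=0,\qquad n\bar v_j\,\partial_jf(\bar x)=\alpha_j\quad(j\le m) \tag{4}$$
*have a unique solution $\bar x=(\bar u,\bar v)$ in $B$. Put $\bar H=\nabla_u^2f(\bar x)$, $\bar b_j=\partial_jf(\bar x)$ and $\bar Q=N(\bar u,(n\bar H)^{-1})\otimes G_{\bar b}$. Then*
$$\mathrm{TV}(\pi,\bar Q)\le\delta+C\,\frac{d+\sqrt A}{\sqrt n}.$$

Equations (4) say that $\bar x$ is stationary for $nf-\sum_j\alpha_j\log v_j$, the negative log-posterior in the coordinates $(u,\log v)$. The choice of coordinates for a Laplace approximation was discussed by MacKay (1998). The proof gives a contraction that computes $\bar x$.

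The way in which $Q_0$ fails can be described exactly. Let $\Phi$ be the standard normal distribution function.

**Corollary 1.** *Consider a sequence of models satisfying (2) and (3) with $w\equiv1$ and $L$ fixed. Suppose that $\delta\to0$, $d=o(n^{1/2})$ and $A=o(n^{2/3})$. Put*
$$\mu=H_0^{-1}\sum_j\frac{\alpha_j}{b_j^0}\,\nabla_u\partial_jf(0).$$
*Then $\mathrm{TV}\big(\pi,\,N(-\mu/n,(nH_0)^{-1})\otimes G_{b^0}\big)\to0$. Consequently*
$$\mathrm{TV}(\pi,Q_0)=2\Phi\Big(\frac{|H_0^{1/2}\mu|}{2\sqrt n}\Big)-1+o(1).$$

Each non-regular coordinate keeps a posterior mean of order $\alpha_j/n$, and the regular block moves to compensate. These displacements add up, and their sum can reach the posterior standard deviation when $A\asymp\sqrt n$.

### 3.3 Sharpness of the rates

**Proposition 1.** *Let $w\equiv1$ and*
$$f(u,v)=\tfrac12(u_1+T)^2+T,\qquad T=\tfrac12(u_2^2+\dots+u_d^2)+\sum_jv_j .$$
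*Then (2) and (3) hold with an absolute constant $L$ and $U=\{|u|\le1/L\}$. If $A\ge1$ and $d+A\le cn$, then $\delta\le Ce^{-cn}$ and*
$$\mathrm{TV}(\pi,Q_0)\ge c\min\Big\{1,\frac{d+A}{\sqrt n}\Big\},\qquad \mathrm{TV}(\pi,\bar Q)\ge c\min\Big\{1,\frac{d+\sqrt A}{\sqrt n}\Big\}.$$
*Moreover, $\mathrm{TV}(\pi,P)\ge c\sqrt{A/n}$ for every probability measure $P$ under which $u$ and $v$ are independent.*

## 4 Poisson inverse problem with growing dimension

We observe finitely many independent counts
$$Y_i\sim\mathrm{Poisson}\big(n(K\theta^\star)_i\big),\qquad \theta^\star\in[0,\infty)^p,$$
where $K$ has non-negative entries and no zero column. After rescaling, every column of $K$ sums to one and $\sum_j\theta_j^\star=1$, so $n$ is the expected total count. The prior density is proportional to $\prod_j\theta_j^{\alpha_j-1}$, with $1/p\le\alpha_j\le1$. All these quantities may depend on $n$.

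Let $S$ be the support of $\theta^\star$, $d=|S|<p$, $A=\sum_{j\notin S}\alpha_j$ and $\lambda=K\theta^\star$. Call detector $i$ *lit* if $\lambda_i>0$ and *dark* otherwise. With $K_{iS}$ the row vector $(K_{ij})_{j\in S}$, put
$$H=\sum_{i\text{ lit}}\frac{K_{iS}^TK_{iS}}{\lambda_i},\qquad \beta_j=\sum_{i\text{ dark}}K_{ij}\quad(j\notin S).$$

**Assumptions.** There is a fixed $\beta_0>0$ with $\beta_j\ge\beta_0$ for all $j\notin S$. The matrix $H$ is invertible, and $\kappa\ge1$ satisfies
$$(H^{-1})_{jj}\le\kappa^2(\theta_j^\star)^2\quad(j\in S),\qquad K_{ij}\le\kappa^2\lambda_i\quad(i\text{ lit},\ j\notin S). \tag{5}$$
Finally,
$$\kappa^2\{d^2+A+d\log(np)\}=o(n). \tag{6}$$

In this model the limit of Bochkina and Green (2014) is
$$Q_\star=N\big(\hat\theta_S,(nH)^{-1}\big)\otimes\bigotimes_{j\notin S}\mathrm{Gamma}(\alpha_j,n\beta_j),\qquad \hat\theta_S=\theta_S^\star+H^{-1}\sum_{i\text{ lit}}K_{iS}^T\,\frac{Y_i/n-\lambda_i}{\lambda_i}.$$
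We define $\bar Q$ as in Theorem 2(b), using the solution of (4) close to $\theta^\star$. The regular block is $\theta_S$, its prior is included in $f$, and the non-regular block is $\theta_{S^c}$. The construction is unaffected by affine changes of the regular block or by rescaling the other coordinates.

**Theorem 3.** *Under these assumptions the posterior $\pi$ satisfies the following, with convergence in probability.*

*(a) $\mathrm{TV}(\pi,\bar Q)\to0$.*

*(b) If $\kappa A=o(\sqrt n)$, then $\mathrm{TV}(\pi,Q_\star)\to0$.*

*(c) If $\mathrm{TV}(\pi,Q_\star)\to0$, then $\sum_{j\notin S}\alpha_j(\beta_j^{-1}-1)=o(\sqrt n)$.*

*In particular, if $\kappa$ is bounded and $\beta_j\le1-\beta_0$ for all $j\notin S$, then $Q_\star$ is valid if and only if $A=o(\sqrt n)$.*

The proof also shows that the maximum likelihood estimator has support $S$ with probability tending to one. Hence $\bar Q$ can be computed from the data.

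**Example.** Fix the detectors, the source and the columns of $K$ in $S$, and refine the grid over an empty region on which $\beta_0\le\beta_j\le1-\beta_0$. Then $d$ and $\kappa$ stay bounded, although $K$ eventually has a null space. With the flat prior, $Q_\star$ requires $p=o(\sqrt n)$, while $\bar Q$ is valid for all $p=o(n)$. With $\alpha_j=1/p$, both are valid whenever $\log p=o(n)$.

## 5 Discussion

Regular and non-regular coordinates have different costs. The Gaussian shape requires $d^2=o(n)$ in general. The Gamma shape, and independence of the blocks, require only $A=o(n)$. This is also the condition under which the total non-regular mass, of order $A/n$, vanishes.

The results have three limitations. Boundary coordinates whose scores are not bounded away from zero must be placed in the regular block, where they count towards $d$ and need a log-concave prior factor. When $\kappa$ grows, the conditions in Theorem 3(b) and (c) differ by a factor $\kappa$. Finally, for $A\asymp n$ we show that product approximations can fail, but we do not identify a replacement.

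## A Appendix: proofs

Throughout, we write
$$\mathcal D_u\varphi=\frac1n|\nabla_u\varphi|^2,\qquad \mathcal D_v\varphi=\frac1n\sum_jv_j(\partial_j\varphi)^2,\qquad \mathcal D=\mathcal D_u+\mathcal D_v .$$
Lemmas 2–5 are stated and proved in Section A.3.

### A.1 Proofs of the results in Section 3

**Proof of Lemma 1.** The function $\Psi(x)=n[f(x)-f(0)]-\log[w(u)/w(0)]$ is convex, and $\Psi(0)=0$. By (2) and (3), $\Psi\ge n(|u|^2/(2L)+|v|_1/L)$ on $B$. By convexity, $\Psi\ge n/(2L^3)$ outside $B$.

The measure $\sigma=du\prod_jv_j^{\alpha_j-1}dv_j$ is homogeneous of degree $d+A$, and $\Psi(x/2)\le\Psi(x)/2$. Therefore
$$\int_{B^c}e^{-\Psi}d\sigma\le e^{-n/(4L^3)}\int e^{-\Psi(x/2)}\sigma(dx)=e^{-n/(4L^3)}\,2^{d+A}\int e^{-\Psi}d\sigma .\qquad\square$$

**Proof of Theorem 1.** Conditioning $\pi$ on $B$ changes it by $\delta$ in total variation, so we assume $\pi(B)=1$. Write $\bar v=v^b$, $\nu=\nu_{\bar v}$, $e_j=e_j(b)$ and $Q=\nu\otimes G_b$. Note that $|\bar v|_1\le LA/n\le1/(2L)$. Expectations without a subscript are under $Q$. On $B$,
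$$\frac{d\pi}{dQ}\propto e^{-R},\qquad R(u,v)=n[f(u,v)-f(u,\bar v)-b\cdot v].$$

*Step 1: first moments.* Given the other coordinates, $v_j$ has density proportional to $v_j^{\alpha_j-1}e^{-nf}$ on an interval starting at zero. The integral of $\partial_j(v_j^{\alpha_j}e^{-nf})$ over this interval is non-negative. Hence $nE_\pi[v_j\partial_jf]\le\alpha_j$, and
$$E_\pi v_j\le L\alpha_j/n,\qquad E_\pi|v|_1\le LA/n. \tag{7}$$

*Step 2: localisation.* Let $0<\rho\le1/(2L)$, to be chosen below. Let $\chi$ be the function of $|v|_1$ that equals $1$ on $[0,\rho/2]$, vanishes on $[\rho,\infty)$ and is linear in between. Put
$$\varphi=\chi\,(d\pi/dQ)^{1/2},\qquad \mathcal E=E\,\mathcal D\varphi .$$
The function $\varphi$ is Lipschitz on $U\times[0,\infty)^m$ and has compact support, so $\mathcal E<\infty$. Since $\mathcal D\chi\le4|v|_1/(n\rho^2)$, (7) gives
$$\mathcal E\le\tfrac12E[\varphi^2\mathcal DR]+\frac{8LA}{n^2\rho^2}. \tag{8}$$
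Also $\varphi^2\le d\pi/dQ$, and $\varphi$ vanishes for $|v|_1\ge\rho$. Hence
$$J:=E\big[|v|_1(\varphi^2+\mathcal D\varphi)\big]\le LA/n+\rho\,\mathcal E. \tag{9}$$
The constants in Steps 3 and 4 do not depend on $\rho$.

*Step 3: derivatives in $u$.* We have $\mathcal D_uR=n|\nabla_uf(u,v)-\nabla_uf(u,\bar v)|^2$. For each fixed $u$, apply Lemma 3 to $F=\nabla_uf(u,\cdot)$ and the measure $G_b$, for which $\eta\le L^2A/n^2$. Integrating over $u$ gives
$$E[\varphi^2\mathcal D_uR]\le CJ+CA^2/n^3\le CJ+CA/n .$$

*Step 4: derivatives in $v$.* We have $\mathcal D_vR=n\sum_jv_j(\partial_jf-b_j)^2$. Decompose $\partial_jf(u,v)-b_j=r_j+s_j+e_j$, where
$$r_j=\partial_jf(u,v)-\partial_jf(u,\bar v),\qquad s_j=\partial_jf(u,\bar v)-\int\partial_jf(\cdot,\bar v)\,d\nu .$$

Let $G^{(j)}$ be $G_b$ with the shape $\alpha_j$ replaced by $\alpha_j+1$, so that $v_jG_b(dv)=\bar v_jG^{(j)}(dv)$. For this measure the quantity $\eta$ in Lemma 3 is at most $L/n+L^2(A+1)/n^2\le C/n$. Apply that lemma under $G^{(j)}$ to $F=\partial_jf(u,\cdot)$, multiply by $\bar v_j$ and integrate over $u$. As $|v|_1\le1$ on the support of $\varphi$,
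$$E[v_j\varphi^2r_j^2]\le\frac Cn\,E[v_j(\varphi^2+\mathcal D_v\varphi)].$$

The function $\partial_jf(\cdot,\bar v)$ is $L$-Lipschitz. Lemma 4(i), applied for each fixed $v$, gives
$$E[v_j\varphi^2s_j^2]\le\frac Cn\,E[v_j(\varphi^2+\mathcal D_u\varphi)].$$
Finally, $E[v_j\varphi^2]\,e_j^2\le L\alpha_je_j^2/n$ by (7). Summing over $j$,
$$E[\varphi^2\mathcal D_vR]\le CJ+C\sum_j\alpha_je_j^2 .$$

*Step 5: conclusion.* Put $\Delta=A/n+\sum_j\alpha_je_j^2$. By (8), (9) and Steps 3 and 4,
$$\mathcal E\le C\Delta+C\rho\,\mathcal E+\frac{8LA}{n^2\rho^2}.$$
Choose $\rho$, depending only on $L$, so that $C\rho\le1/2$. Then $\mathcal E\le C\Delta$.

The Poincaré inequalities in Lemma 2 and (16) tensorise to give $\mathrm{Var}_Q\,\varphi\le L\mathcal E$. By (7) and Markov's inequality, $E\varphi^2\ge\pi(|v|_1\le\rho/2)\ge1-CA/n$. Le Cam's inequality now gives
$$\mathrm{TV}(\pi,Q)^2\le1-\Big(E\sqrt{d\pi/dQ}\Big)^2\le1-(E\varphi)^2=1-E\varphi^2+\mathrm{Var}_Q\,\varphi\le C\Delta .$$

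For the last assertion, $b\mapsto b+e(b)$ is a continuous map of $[1/L,L]^m$ into itself. It has a fixed point by Brouwer's theorem. $\square$

**Proof of Theorem 2.** (a) We may assume $d+A\le c\sqrt n$, since otherwise the bound is trivial. Take $b=b^0$ in Theorem 1 and write $\bar v=v^{b^0}$.

We have $d\nu_{\bar v}/d\nu_0\propto e^{-W}$ with $|\nabla W|\le nL|\bar v|_1\le L^2A$. By Lemma 4(ii) and (iii),
$$\mathrm{TV}(\nu_{\bar v},\nu_0)\le\frac{CA}{\sqrt n},\qquad \int|u|\,d\nu_{\bar v}\le C\Big(\sqrt{\frac dn}+\frac An\Big).$$
Thus $|e_j|\le L(\int|u|\,d\nu_{\bar v}+|\bar v|_1)\le C(\sqrt{d/n}+A/n)$, and
$$\frac An+\sum_j\alpha_je_j^2\le C\Big(\frac An+\frac{Ad}n+\frac{A^3}{n^2}\Big)\le C\,\frac{(d+A)^2}n .$$
Lemma 5 gives $\mathrm{TV}(\nu_0,\gamma_0)\le Cd/\sqrt n$. The triangle inequality completes the proof.

(b) Let $V=\{v\ge0:|v|_1\le LA/n\}$. For $v\in V$, let $u(v)$ minimise $f(\cdot,v)$ over $U$. Strong convexity and (2) give $|u(v)-u(v')|\le L^2|v-v'|_1$, and $u(0)=0$ by (3). For small $c$ it follows that $|u(v)|\le L^3A/n\le1/(2L)$, so $\nabla_uf(u(v),v)=0$.

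The solutions of (4) in $B$ therefore correspond to the fixed points in $V$ of the map
$$v\longmapsto\Big(\frac{\alpha_j}{n\,\partial_jf(u(v),v)}\Big)_{j\le m}.$$
This map sends $V$ into itself, with $\ell_1$ Lipschitz constant at most $L^3(1+L^2)A/n$. For small $c$ it is a contraction, which proves existence and uniqueness. We also obtain $\|\bar x\|\le CA/n$.

For the bound we may assume $d\le\sqrt n$. Take $b=\bar b$ in Theorem 1, so that $v^b=\bar v$. The measure $\nu_{\bar v}$ has mode $\bar u$. By Lemma 5,
$$\mathrm{TV}\big(\nu_{\bar v},N(\bar u,(n\bar H)^{-1})\big)\le\frac{Cd}{\sqrt n},\qquad\Big|\int(u-\bar u)\,d\nu_{\bar v}\Big|\le\frac{Cd}n .$$
Expand $\partial_jf(\cdot,\bar v)$ to first order around $\bar u$ and use Lemma 4(iii) for the remainder. This gives $|e_j|\le Cd/n$, so $\sum_j\alpha_je_j^2\le CAd^2/n^2\le Cd^2/n$. Theorem 1 yields the result. $\square$

**Proof of Corollary 1.** We use a standard consequence of the explicit formulae for Gaussian and Gamma relative entropies. If the eigenvalues of $H,H'$ and the entries of $b,b'$ lie in $[1/L,L]$, then
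$$\begin{aligned}&\mathrm{TV}\big(N(a,(nH)^{-1})\otimes G_b,\ N(a',(nH')^{-1})\otimes G_{b'}\big)^2\\&\qquad\le C\Big\{n|a-a'|^2+\|H-H'\|_F^2+\sum_j\alpha_j(b_j-b_j')^2\Big\},\end{aligned}\tag{10}$$
where $\|\cdot\|_F$ is the Frobenius norm.

Since $\|\bar x\|\le CA/n$, we have $|\bar b_j-b^0_j|\le CA/n$ and $\|\bar H-H_0\|_F\le C\sqrt d\,A/n$. Expanding the first equation of (4) around zero gives
$$0=H_0\bar u+\sum_j\bar v_j\nabla_u\partial_jf(0)+O(A^2/n^2),\qquad \bar v_j=\frac{\alpha_j}{nb^0_j}\,\{1+O(A/n)\}.$$
Hence $|\bar u+\mu/n|\le CA^2/n^2$. By (10), the squared distance from $\bar Q$ to the stated approximation is at most
$$C\big(A^4/n^3+dA^2/n^2+A^3/n^2\big)\to0 .$$
Theorem 2(b) gives the first claim. The second follows from the formula for the distance between two Gaussian laws with the same covariance. $\square$

**Proof of Proposition 1.** The derivatives of $T$ are bounded in the norm $\|\cdot\|$ near the origin. Also $\nabla_uf(0)=0$, $H_0=I$ and $b^0_j=1$. This gives (2) and (3).

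Put $s=\sum_jv_j$, $T'=T-s$ and $z=u_1+T$. Under $\pi$ these variables are independent, with
$$z\sim N(0,1/n),\qquad s\sim\mathrm{Gamma}(A,n),\qquad T'\sim\mathrm{Gamma}((d-1)/2,n),$$
where $T'=0$ if $d=1$. The bound on $\delta$ follows from Chernoff's inequality.

A standardised Gamma variable $\xi$ with shape at least $1/2$ has $E\xi^4\le15$. Hence each of the events $\{\xi\ge0\}$, $\{\xi<0\}$ and $\{|\xi|\ge1/2\}$ has probability at least $c$.

*The measure $Q_0$.* We have $Q_0(u_1\le0)=1/2$ and $\pi(u_1\le0)=E\,\Phi(\sqrt n\,T)$. With probability at least $c$, $T$ exceeds its mean, which is at least $(d+A)/(2n)$. This proves the first lower bound.

*Product measures.* Write $\sqrt n(s-A/n)=\tau\xi$, where $\tau=\sqrt{A/n}\le1$ and $\xi$ is standardised. The event $E_1=\{u_1+T'\le-A/n\}$ depends only on $u$, and $E_2=\{\xi\ge0\}$ depends only on $v$. Since $\pi(E_1\mid v)=\Phi(\tau\xi)$,
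$$\mathrm{Cov}_\pi(1_{E_1},1_{E_2})\ge\min\{\pi(E_2),\pi(E_2^c)\}\,E\,|\Phi(\tau\xi)-\tfrac12|\ge c\tau .$$
The left side is at most $3\,\mathrm{TV}(\pi,P)$ whenever $u$ and $v$ are independent under $P$.

*The measure $\bar Q$.* Here $\bar u=(-A/n,0,\dots,0)$, so $\bar Q(u_1\le-A/n)=1/2$. We have $|E\,\Phi(\tau\xi)-1/2|\le\tau$ and $P(|\tau\xi|\le2)\ge3/4$. By independence of $\xi$ and $T'$,
$$\pi(u_1\le-A/n)-\tfrac12=E\,\Phi(\tau\xi+\sqrt n\,T')-\tfrac12\ge c\min\{1,(d-1)/\sqrt n\}-\tau .$$
Combining this with $\mathrm{TV}(\pi,\bar Q)\ge c\tau$ and $\tau\ge n^{-1/2}$ proves the remaining bound. $\square$

### A.2 Proof of the result in Section 4

**Proof of Theorem 3.** Constants now depend only on $\beta_0$, and sums over $i$ run over lit detectors. Dark detectors record no counts.

*Step 1: normalisation.* Put $N=n/\kappa^2$, $y_i=Y_i/n$ and
$$u=\kappa H^{1/2}(\theta_S-\theta_S^\star),\qquad v_j=\kappa^2\theta_j\quad(j\notin S).$$
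For $j\in S$ let $q_j=\theta_j/\theta_j^\star$. By (5), $|q_j-1|\le|u|$. Define the linear forms
$$t_i(x)=\frac{(K(\theta-\theta^\star))_i}{\lambda_i}=a_i\cdot u+\sum_{j\notin S}c_{ij}v_j .$$
The term $a_i\cdot u$ is a weighted average of the numbers $q_j-1$. Using also (5) and the definitions of $H$ and $\beta_j$,
$$|a_i|\le1,\qquad0\le c_{ij}\le1,\qquad\kappa^2\sum_i\lambda_ia_ia_i^T=I,\qquad\kappa^2\sum_i\lambda_ic_{ij}=1-\beta_j. \tag{11}$$

Up to a constant, the negative log-likelihood is $NF$, where
$$F(x)=\kappa^2\sum_i\big[\lambda_it_i(x)-y_i\log(1+t_i(x))\big]+\sum_{j\notin S}\beta_jv_j$$
is convex and $F(0)=0$. The posterior has the form (1) with $N$ in place of $n$, $w\equiv1$ and
$$f=F+\frac1N\sum_{j\in S}(1-\alpha_j)\log q_j .$$
We set $f=\infty$ if some $q_j\le0$. For $|u|\le1/2$, the first three derivatives of $f-F$ have norm $O(d/N)$.

*Step 2: the random terms.* Let $\zeta_j=\partial_jF(0)-\beta_j=\kappa^2\sum_i(\lambda_i-y_i)c_{ij}$. Since $\mathrm{Var}\,y_i=\lambda_i/n$, (11) gives
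$$E|\nabla_uF(0)|^2=\frac dN,\qquad E\|\nabla_u^2F(0)-I\|_F^2\le\frac dN,\qquad E\zeta_j^2\le\frac1N. \tag{12}$$
Bernstein's inequality gives $P(|\zeta_j|>\varepsilon)\le2e^{-cN\varepsilon^2}$ for $0<\varepsilon\le1$. As $\log p=o(N)$, we have $\max_j|\zeta_j|\to0$ in probability. The statements in Steps 3 and 4 hold with probability tending to one.

*Step 3: conditions (2) and (3).* By Step 2, $\nabla_u^2F(0)\preceq2I$ and $\kappa^2\sum_iy_ic_{ij}\le2$ for all $j$. For every $x\in\mathbb R^{d+m}$, (11) and the Cauchy–Schwarz inequality then give
$$|t_i(x)|\le\|x\|,\qquad\kappa^2\sum_iy_it_i(x)^2\le4\|x\|^2 .$$
For $k=2,3$, the $k$th derivative of $F$ at $x$ is
$$D^kF[x_1,\dots,x_k]=(-1)^k(k-1)!\,\kappa^2\sum_i\frac{y_i\,t_i(x_1)\cdots t_i(x_k)}{(1+t_i(x))^k}.$$
These forms therefore have norm at most $C$ on $\|x\|\le1/2$.

It follows that there is $r=r(\beta_0)>0$ such that, on $\|x\|\le r$, both $\nabla_u^2F$ and $\nabla_u^2f$ are at least $I/2$, and $\beta_0/2\le\partial_jF=\partial_jf\le2$. By (12), $f(\cdot,0)$ has a stationary point $\hat u$ with $|\hat u|=O_P(\sqrt{d/N})$. After translating $u$ by $\hat u$, conditions (2) and (3) hold for some $L=L(\beta_0)\ge3/r$, with $U$ the ball of radius $1/L$. In the untranslated coordinates, $B$ contains $\{\|x\|\le r_0\}$, where $r_0=1/(2L)$.

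*Step 4: the remainder $\delta$.* On $\|x\|=r_0$ we have
$$F\ge|u|^2/4+\beta_0|v|_1/2-r_0|\nabla_uF(0)|\ge c .$$
By convexity, $F(x)\ge c_1\|x\|$ for $\|x\|\ge r_0$. Also $F(x)\le C_1\|x\|$ for $\|x\|\le r_0$. In particular, the minimiser of $F$ lies in $\|x\|<r_0$. There $\partial_jF>0$ and $q_j>0$, so the maximum likelihood estimator has support $S$.

Write the prior as $\Pi=\prod_{j\in S}q_j^{\alpha_j-1}dq_j\prod_{j\notin S}v_j^{\alpha_j-1}dv_j$, and put $\Gamma_*=\prod_{j\notin S}\Gamma(\alpha_j)$. We have
$$|u|\ge\frac1d\sum_{j\in S}|q_j-1|,\qquad\int_0^\infty q^{\alpha_j-1}e^{-|q-1|}dq\le\frac1{\alpha_j}+1\le2p .$$
Since $c_1N\ge2d$ eventually,
$$\int_{\|x\|>r_0}e^{-NF}d\Pi\le e^{-c_1Nr_0/2}\int e^{-c_1N\|x\|/2}d\Pi\le e^{-c_1Nr_0/2}(2p)^d\,\Gamma_*\,(c_1N/2)^{-A}. \tag{13}$$

For a lower bound, note that $|u|^2=\kappa^2\sum_i\lambda_i(a_i\cdot u)^2\le\kappa^2\max_j|q_j-1|^2$. Restrict the integral to $1-1/n\le q_j\le1$ for $j\in S$ and $|v|_1\le r_0/2$. On this set $|u|\le\kappa/n\le1/N$. Since $A=o(N)$, Markov's inequality for a Gamma variable gives
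$$\int e^{-NF}d\Pi\ge c\,n^{-d}\,\Gamma_*\,(C_1N)^{-A}. \tag{14}$$
By (13), (14) and (6),
$$\delta\le C(2np)^d\,C^A\,e^{-cN}\to0 .$$

*Step 5: parts (a) and (b).* By (6), $(d+\sqrt A)/\sqrt N\to0$. Theorem 2(b) gives (a).

If $\kappa A=o(\sqrt n)$, then $(d+A)/\sqrt N\to0$, and Theorem 2(a) gives $\mathrm{TV}(\pi,Q_0)\to0$. In the present coordinates, $Q_\star$ has Gaussian factor $N(-\nabla_uF(0),I/N)$ and Gamma rates $N\beta_j$. Taylor's formula and (12) give
$$|\hat u+\nabla_uF(0)|=O_P(d/N),\qquad\|\nabla_u^2f(\hat u,0)-I\|_F=O_P(d/\sqrt N),$$
$$\sum_{j\notin S}\alpha_j\big(\partial_jf(\hat u,0)-\beta_j\big)^2\le2\sum_{j\notin S}\alpha_j\zeta_j^2+CA|\hat u|^2=O_P(Ad/N).$$
By (10), $\mathrm{TV}(Q_0,Q_\star)\to0$, which proves (b).

*Step 6: part (c).* Let $M=\sum_iY_i$ and $Z=\sqrt n\,(\sum_j\theta_j-M/n)$. The posterior density is $e^{-n\sum_j\theta_j}$ times a homogeneous function of $\theta$. Hence, exactly,
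$$n\sum_j\theta_j\sim\mathrm{Gamma}\Big(M+\sum_{j\le p}\alpha_j,\,1\Big).$$
We have $M/n\to1$, $A=o(n)$ and $\sum_{j\in S}\alpha_j\le d=o(\sqrt n)$. So under $\pi$, the variable $Z-A/\sqrt n$ is asymptotically standard normal.

Next, $H\theta^\star_S=\mathbf 1$. This gives $\mathbf 1^TH^{-1}\mathbf 1=1$ and $\mathbf 1^T\hat\theta_S=M/n$. Under $Q_\star$, the Gamma coordinates contribute at most $A/(n\beta_0^2)\to0$ to the variance of $Z$. So under $Q_\star$, the variable $Z-n^{-1/2}\sum_{j\notin S}\alpha_j/\beta_j$ is asymptotically standard normal.

If $\mathrm{TV}(\pi,Q_\star)\to0$, the two centrings must differ by $o(1)$. This is (c). $\square$

### A.3 Auxiliary results

The first lemma follows from Hoeffding's covariance identity. Its first inequality is of the asymmetric Brascamp–Lieb type used by Menz and Otto (2013).

**Lemma 2.** *Let $X\sim\mathrm{Gamma}(a,\beta)$ with $a,\beta>0$, and let $g,h$ be Lipschitz functions with values in $\mathbb R^k$. Then*
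$$|E[(g(X)-Eg(X))\cdot h(X)]|\le\frac{\sup|g'|}\beta\,E[X|h'(X)|],\qquad E|h(X)-Eh(X)|^2\le\frac1\beta\,E[X|h'(X)|^2].$$

*Proof.* The covariance equals $\iint k(s,t)\,g'(s)\cdot h'(t)\,ds\,dt$, with the symmetric non-negative kernel
$$k(s,t)=P(X\le s\wedge t)-P(X\le s)P(X\le t).$$
If $\psi$ is the density of $X$, then
$$\int k(s,t)\,ds=\int_t^\infty(s-a/\beta)\,\psi(s)\,ds=t\,\psi(t)/\beta .$$
This gives the first inequality. For the second, take $g=h$ and use $2h'(s)\cdot h'(t)\le|h'(s)|^2+|h'(t)|^2$. $\square$

**Lemma 3.** *Let $G$ be a product of $m$ Gamma laws with arbitrary shapes and with rates at least $n/L$. Let $\bar v\ge0$ satisfy $|\bar v|_1\le1/(2L)$, and put*
$$\eta=|E_Gv-\bar v|_1+\sum_j\mathrm{Var}_G\,v_j .$$
*Let $F$ be an $\mathbb R^k$-valued $C^2$ function on $\{v\ge0:|v|_1\le1/L\}$ with $|\partial_jF|\le L$ and $|\partial_j^2F|\le L$ for all $j$. If $\varphi$ is Lipschitz and vanishes for $|v|_1\ge1/(2L)$, then*
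$$E_G\big[\varphi^2|F(v)-F(\bar v)|^2\big]\le\frac Cn\,E_G\big[|v|_1(\varphi^2+\mathcal D_v\varphi)\big]+C\eta^2E_G\varphi^2 .$$
*The constant does not depend on $m$, $k$ or the shapes.*

*Proof.* Let $\vartheta$ be a smooth function equal to $1$ on $[0,1/(2L)]$ and to $0$ on $[3/(4L),\infty)$. Put $\tilde F(v)=\vartheta(|v|_1)(F(v)-F(\bar v))$. On the whole orthant, $|\partial_j\tilde F|\le C$ and $|\partial_j^2\tilde F|\le C$.

Replace the coordinates by their means one at a time. By independence and Taylor's formula, the $j$th replacement changes the expectation of $\tilde F$ by at most $C\,\mathrm{Var}_G\,v_j$. Since $\tilde F(\bar v)=0$, it follows that $|E_G\tilde F|\le C\eta$.

Write $F_0=\tilde F-E_G\tilde F=\sum_jM_j$, where
$$M_j=E_G[F_0\mid v_1,\dots,v_j]-E_G[F_0\mid v_1,\dots,v_{j-1}].$$
As a function of $v_j$, $M_j$ has mean zero and derivative at most $C$ in norm. Applying Lemma 2 in the variable $v_j$ and summing over $j$ gives, for Lipschitz $h$,
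$$|E_G[F_0\cdot h]|\le\frac Cn\sum_jE_G\big[v_j|\partial_jh|\big]. \tag{15}$$

Take $h=F_0\varphi^2$. Then $|\partial_jh|\le C\varphi^2+2|F_0||\varphi||\partial_j\varphi|$, and $\sum_jv_j|\partial_j\varphi|\le(n|v|_1\mathcal D_v\varphi)^{1/2}$. With $X=E_G[\varphi^2|F_0|^2]$, (15) yields
$$X\le\frac Cn\,E_G[|v|_1\varphi^2]+C\,X^{1/2}\Big(\frac1n\,E_G[|v|_1\mathcal D_v\varphi]\Big)^{1/2}.$$
Hence $X\le(C/n)\,E_G[|v|_1(\varphi^2+\mathcal D_v\varphi)]$. On the support of $\varphi$ we have $F(v)-F(\bar v)=F_0+E_G\tilde F$, which completes the proof. $\square$

Now let $\nu$ be a probability measure with density $e^{-\Psi}$, where $\Psi(u)-n|u|^2/(2L)$ is convex with values in $(-\infty,\infty]$. Such a measure satisfies the logarithmic Sobolev and Poincaré inequalities (Bobkov and Ledoux, 2000)
$$\mathrm{Ent}_\nu(\varphi^2)\le2L\,E_\nu\mathcal D_u\varphi,\qquad\mathrm{Var}_\nu\,\varphi\le L\,E_\nu\mathcal D_u\varphi. \tag{16}$$
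By Herbst's argument, every 1-Lipschitz $g$ then satisfies
$$E_\nu e^{t(g-E_\nu g)}\le e^{Lt^2/(2n)},\qquad t\in\mathbb R. \tag{17}$$

**Lemma 4.** *Let $\nu$ be as above and let $g$ be 1-Lipschitz.*

*(i) For Lipschitz $\varphi$, $\;E_\nu[\varphi^2(g-E_\nu g)^2]\le(C/n)\,E_\nu[\varphi^2+\mathcal D_u\varphi]$.*

*(ii) If $d\nu'/d\nu\propto e^{-W}$ with $W$ bounded and Lipschitz on the support of $\nu$, then*
$$\mathrm{TV}(\nu',\nu)^2+n|E_{\nu'}g-E_\nu g|^2\le\frac Cn\,E_{\nu'}|\nabla W|^2 .$$

*(iii) If $u_0$ is the mode of $\nu$, then $E_\nu|u-u_0|^2\le Ld/n$ and $E_\nu|u-u_0|^4\le3L^2d^2/n^2$.*

*Proof.* (i) By (17), the variable $X=cn(g-E_\nu g)^2$ satisfies $E_\nu e^X\le2$ for small $c$. Combine (16) with the entropy inequality
$$E_\nu[\varphi^2X]\le\mathrm{Ent}_\nu(\varphi^2)+E_\nu[\varphi^2]\log E_\nu e^X .$$

(ii) By (16), $\mathrm{KL}(\nu'\|\nu)\le(L/(2n))\,E_{\nu'}|\nabla W|^2$. Pinsker's inequality bounds the first term. The entropy inequality and (17) give $|E_{\nu'}g-E_\nu g|^2\le(2L/n)\,\mathrm{KL}(\nu'\|\nu)$.

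(iii) The density of $\nu$ relative to $N(u_0,(L/n)I)$ is non-increasing along rays from $u_0$. So $|u-u_0|$ is stochastically smaller under $\nu$ than under this Gaussian law. $\square$

**Lemma 5.** *Assume (2) and $d\le n$. Fix $v\ge0$ with $|v|_1\le1/L$, and suppose that the mode $u_0$ of $\nu_v$ satisfies $|u_0|\le1/(2L)$. Let $\tilde f$ be the second-order Taylor polynomial of $f(\cdot,v)$ at $u_0$, and let $\gamma\propto w\,e^{-n\tilde f}$ on $\mathbb R^d$. Then*
$$\mathrm{TV}(\nu_v,\gamma)+\sqrt n\,|E_{\nu_v}u-E_\gamma u|\le Cd/\sqrt n .$$

*Proof.* Let $\gamma_U$ be $\gamma$ conditioned on $U$. The point $u_0$ is interior to $U$, and $\tilde f$ and $f(\cdot,v)$ have the same gradient there. So $u_0$ is also the mode of $\gamma$ and of $\gamma_U$.

Outside $U$ we have $|u-u_0|\ge1/(2L)$. By Lemma 4(iii) and Markov's inequality, both $\gamma(U^c)$ and $E_\gamma[|u-u_0|\,1_{U^c}]$ are at most $Cd/n$. Hence $\gamma$ and $\gamma_U$ differ by at most $Cd/n$, in total variation and in mean.

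Finally, $d\nu_v/d\gamma_U\propto e^{-W}$ with $W=n(f(\cdot,v)-\tilde f)$, and $|\nabla W|\le nL|u-u_0|^2/2$ by (2). By Lemma 4(iii), $n^{-1}E_{\nu_v}|\nabla W|^2\le Cd^2/n$. Lemma 4(ii), applied with linear functions $g$, completes the proof. $\square$
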